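\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\Aff}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sn}{\mathrm{sn}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
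\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title[Voevodsky's motives via contraction of cones]
{Voevodsky's motives and the zeroth slice via contraction of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a noetherian scheme of finite dimension whose positive residue
characteristics are units in a commutative ring $R$. Zhang proved that
Voevodsky's category $\DM(S,R)$ is the category of modules over the zeroth
slice of the motivic sphere with coefficients in $R$. We give a simpler proof
in the same generality. Up to smooth morphisms and a purely inseparable
extension, each point of a symmetric power lies on the vertex of a cone over a
smooth scheme. A contraction lemma then gives base change for symmetric powers
one point at a time, with no induction and in all characteristics at once. We
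also show that the comparison map of coefficient algebras is unique, so that
framed correspondences are not needed to construct it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Motives over a scheme $S$ can be built from finite correspondences, or defined
as modules over a ring spectrum in $\SH(S)$. The first construction is close
to algebraic cycles, while the second inherits the six operations. Zhang
\cite{Zhang} showed that the two agree once the residue characteristics are
inverted. This paper reproves that theorem by a shorter route.

\subsection{The module comparison}

Fix a noetherian scheme $S$ of finite Krull dimension and a commutative ring
$R$. Let $\DA(S,R)$ be the stable $\Aff^1$-derived $\infty$-category of
Nisnevich sheaves of $R$-modules. Equivalently, it consists of the modules in
$\SH(S)$ over the constant Eilenberg--MacLane spectrum $HR^{\mathrm{top}}$.
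Let $\DM(S,R)$ be its analogue for Nisnevich sheaves with transfers
\cite[\S11.1]{CD}. Adding and forgetting transfers are adjoint functors
\[
 F_S:\DA(S,R)\rightleftarrows\DM(S,R):G_S,
\]
and $F_S$ is symmetric monoidal. Voevodsky's motivic Eilenberg--MacLane
spectrum is the commutative algebra $HR_S=G_S(\one)$.

By Bachmann--Elmanto--Morrow \cite{BEM}, the zeroth slice $s_0(\one_S)$ of the
sphere is a commutative $H\ZZ^{\mathrm{top}}$-algebra which is stable under
pullback. Set
\[
 A_{S,R}=s_0(\one_S)\otimes_{H\ZZ^{\mathrm{top}}}HR^{\mathrm{top}}
 \ \in\ \CAlg(\DA(S,R)).
\]
An algebra map $\mu_{S,R}:A_{S,R}\to HR_S$ has an adjoint
$F_S(A_{S,R})\to\one$, and so defines a symmetric monoidal functor
\begin{equation}\label{eq:theta}
 \Theta_{S,R}:\Mod_{A_{S,R}}(\DA(S,R))\longrightarrow\DM(S,R),
 \qquad M\longmapsto\one\otimes_{F_S(A_{S,R})}F_S(M).
\end{equation}

\begin{theorem}\label{thm:main}
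Suppose that each positive residue characteristic of $S$ is a unit in $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space of maps $A_{S,R}\to HR_S$ in $\CAlg(\DA(S,R))$ is
contractible, and the resulting map $\mu_{S,R}$ is an equivalence.
\item The functor $\Theta_{S,R}$ is a symmetric monoidal equivalence.
\item Both equivalences commute with pullback to noetherian schemes of finite
dimension and with derived extension of coefficients.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Zhang}, with uniqueness added in (i). Zhang
constructs an algebra map $A_{S,R}\to HR_S$ from framed correspondences. By
uniqueness it is our $\mu_{S,R}$, so the two functors $\Theta_{S,R}$ agree as
well. The scheme $S$ may be singular, nonreduced, nonexcellent or of mixed
characteristic.

\subsection{Base change for forgetting transfers}

The functors $F_S$ commute with pullback along any $f:T\to S$. Passing to
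mates gives exchange transformations $\tau_f:f^*G_S\to G_Tf^*$, which are
transitive in $f$.

\begin{theorem}[Base change]\label{thm:exchange}
Let $S$ and $R$ be as in Theorem~\ref{thm:main}. For every morphism
$f:T\to S$ with $T$ noetherian of finite dimension, $\tau_f$ is an
equivalence. In particular $f^*HR_S\simeq HR_T$.
\end{theorem}

The last assertion is \cite[Theorem~1.3]{Zhang}. It is the form of Voevodsky's
Conjecture~17 in \cite{VoevOpen} with these coefficients. We prove
Theorem~\ref{thm:exchange} in Section~\ref{sec:cycles} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:modules}.

\subsection{Relation to previous work}

Motives were identified with modules over motivic cohomology by
R\"ondigs--\O stv\ae r over fields of characteristic zero \cite{RO}. With the
characteristic inverted, Hoyois--Kelly--\O stv\ae r treated perfect fields
\cite{HKO} and Cisinski--D\'eglise treated regular schemes over a field
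\cite{CDIntegral}. Cisinski--D\'eglise also reduced the general comparison to
base change for $HR$ \cite[Proposition~11.4.7]{CD}. The description of cycles
by symmetric powers goes back to Suslin--Voevodsky \cite{SVSingular}; see also
\cite{VoevEM,Rydh}.

We keep Zhang's overall plan, which is to prove base change for symmetric
powers and transport it to cycles by group completion and seminormalization.
The cofiber \eqref{eq:error} and its excision property come from \cite{Zhang},
as does the use of a finite flat subscheme to make a cycle effective. No
result of that paper is used as an input.

The main difference is in the geometry. Zhang runs two inductions on
stabilizers, one by averaging and one by lifts of Frobenius. In characteristic
$p$ the conclusion holds only after a telescope of power maps, which is
carried through group completion and removed by a further homotopy. We replace
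all of this by Lemmas~\ref{lem:contraction} and~\ref{lem:cones}. The first is
a version of the contraction lemma of Springer and Braden
\cite{Springer,Braden}. Its proof by a homotopy on the extension by zero is
familiar for $\ell$-adic sheaves; compare \cite[Appendix]{BE}. The second is
an elementary slice construction in the manner of Luna \cite{Luna}. What we
add is the observation that the failure of base change defines a motivic
spectrum on the symmetric power itself, to which the contraction lemma applies.

The remaining steps are also shorter. We do not use Rydh's theory of families
of cycles, an arithmetic base scheme, continuity of $\DM$, framed
correspondences, Spitzweck's spectrum or \cite[Proposition~11.4.7]{CD}. Once
Theorem~\ref{thm:exchange} is known, both equivalences in
Theorem~\ref{thm:main} can be tested over fields. For the algebras we follow
the method of Bachmann--Hoyois \cite[Theorem~B.4]{BH}, and for the modules we
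use dualizability as in \cite{RO,HKO}. Proving base change for all
representable sheaves with transfers parallels Hoyois's treatment of framed
transfers \cite{Hoyois}.

\subsection{Outline of the base change argument}

For an $S$-scheme $Y$ of finite type, let $\mathcal E(Y)$ be the cofiber of
the base-change map for the presheaf which $Y$ represents on smooth schemes.
Maps from $\mathcal E(-)$ to a fixed object form a cohomology theory $N$ on
possibly singular $S$-schemes, and $N$ vanishes on the smooth ones. Its
restriction to schemes smooth over $Y$ is an object $N_Y$ of $\DA(Y,R)$.

If $C$ is a cone with vertex $B$, then $N_C$ restricts to $N_B$ on the vertex,
and this is zero when $B$ is smooth. A symmetric power $Q$ is conical at every
point, so all fibers of $N_Q$ vanish. Hence $N_Q=0$ and $\mathcal E(Q)=0$. A
functorial resolution extends base change to the group completion of the monoid
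of symmetric powers. That group completion gives the sheaf of cycles after
seminormalization, which does not affect the associated spectrum.

\subsection{Conventions}

Let $\Lambda\subseteq\QQ$ be obtained from $\ZZ$ by inverting the primes which
are units in $R$. A \emph{base} is a noetherian scheme of finite dimension
whose positive residue characteristics are units in $\Lambda$. The letters $S$
and $T$ denote bases. We write $\Sch_S$ for the separated $S$-schemes of finite
type and $\Sm_S$ for the smooth ones among them. If $S$ is affine, a
\emph{chart} is an affine scheme with an \'etale morphism to some $\Aff^d_S$.
Geometric points have values in algebraically closed fields. Tensor products
and colimits of complexes are derived.

\section{Motivic categories and cycle prespectra}\label{sec:prelim}

\subsection{Results quoted from motivic homotopy theory}

\begin{enumerate}[label=\textup{(M\arabic*)}]
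\item\label{M:loc} For a closed immersion $i$ with open complement $j$, one
has $i^*j_\sharp=0$ and a cofiber sequence $j_\sharp j^*\to\id\to i_*i^*$ on
$\DA(-,R)$. This is the localization theorem of Morel--Voevodsky \cite{MV},
\cite[Theorem~6.2.1]{CD}.
\item\label{M:points} An object of $\SH(S)$ is zero, respectively effective,
if its pullbacks to all residue fields of $S$ are \cite[Proposition~B.3]{BH}.
In particular these pullbacks detect equivalences in $\DA(S,R)$.
\item\label{M:uh} Pullback along a universal homeomorphism of bases is an
equivalence on $\DA(-,R)$ \cite[Theorem~2.1.1]{EK}.
\item\label{M:dual} If the exponential characteristic of a field $k$ is a unit
in $R$, then $\DA(k,R)$ is generated under colimits by dualizable objects
\cite[Theorem~3.2.1]{EK}. The case of a perfect field is due to Riou.
\item\label{M:field} Over a perfect field $k$, the unit $\one_k\to H\ZZ_k$
identifies $H\ZZ_k$ with $s_0(\one_k)$ \cite[Theorem~6.6]{VoevSlice},
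\cite[Theorem~10.5.1]{Levine}.
\item\label{M:slice} For $f:T\to S$ one has $f^*s_0(\one_S)\simeq s_0(\one_T)$
compatibly with units, and the mapping spectrum $\map(\one_S,s_0(\one_S))$ is
$R\Gamma_{\mathrm{cdh}}(S,\ZZ)$ \cite[Corollary~9.7 and Theorem~1.1(6)]{BEM}.
\end{enumerate}
The sources state \ref{M:uh} and \ref{M:dual} for $\SH$ with the relevant
primes inverted, and both pass to $HR^{\mathrm{top}}$-modules. The last three
results are needed only in Section~\ref{sec:modules}.

\subsection{Relative cycles}

For $X\in\Sm_S$ and a noetherian $S$-scheme $U$, let $c_X(U)$ be the group of
finite correspondences from $U$ to $X$. It is the group
$c_{\mathrm{equi}}(X_U/U,0)$ of \cite{SV}; see also \cite[\S\S8--9]{CD}. Its
elements are certain integral combinations of integral closed subschemes of
$X_U$, each finite and surjective over an irreducible component of $U$. Over a
field it is the group of all zero-cycles. It is contravariant in $U$ and
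covariant for $U$-morphisms $X_U\to X'_U$. We use the following properties
from \cite[\S\S3.2--3.3 and \S4.2]{SV}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C:points} A cycle is determined by its pullbacks to the geometric
generic points of $U$.
\item\label{C:flat} A closed subscheme of $X_U$ which is finite and flat over
$U$ defines an effective element of $c_X(U)$ with the same support.
\item\label{C:integral} An element of $c_X(U)\otimes\QQ$ lies in $c_X(U)$ if
its pullback to each point of $U$ has integer coefficients.
\item\label{C:qfh} The presheaf $c_X\otimes\QQ$ is a qfh sheaf. In particular
it satisfies the sheaf condition for finite surjective morphisms.
\end{enumerate}
The pullback of a cycle to a geometric point will be called its \emph{value}
there.

\begin{lemma}[Finite descent]\label{lem:descent}
Let $V\to U$ be finite and surjective. Suppose that the value of
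$\beta\in c_X(V)\otimes\Lambda$ at a geometric point depends only on the
induced geometric point of $U$. Then $\beta$ comes from a unique element of
$c_X(U)\otimes\Lambda$. In particular $c_X\otimes\Lambda$ inverts finite
universal homeomorphisms.
\end{lemma}

\begin{proof}
By \ref{C:points} and \ref{C:qfh}, $\beta$ comes from a unique
$\alpha\in c_X(U)\otimes\QQ$. For $u\in U$, the coefficient of a point $x$ in
$\alpha_u$ is a coefficient of a value of $\beta$ divided by the inseparable
degree of $\kappa(x)/\kappa(u)$. It therefore lies in $\Lambda$. Choose
$m\geq1$ with $m\alpha\in c_X(U)$, and write $m=m'm''$, where $m'$ is the
largest divisor invertible in $\Lambda$. The coefficients of $m'\alpha_u$ lie
in $\Lambda\cap\frac1{m''}\ZZ=\ZZ$, so $m'\alpha\in c_X(U)$ by
\ref{C:integral}.
\end{proof}

\subsection{The cycle prespectrum}\label{sec:prespectra}

Nothing in this subsection uses the condition on residue characteristics. Let
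$\GG$ be the cokernel of the unit section $R\to R[\GG_m]$, and let $\Omega$ be
right adjoint to $\GG\otimes-$. The categories $\DA$ and $\DM$ consist of the
$\Omega$-spectra in their effective versions. A \emph{prespectrum} $K$ is a
sequence of complexes of presheaves $K_r$ with maps
$\GG\otimes K_r\to K_{r+1}$. Its associated spectrum $|K|$ and the levels of
that spectrum are
\begin{equation}\label{eq:spectrify}
 |K|=\colim_r\,\GG^{\otimes-r}\otimes\Sigma^\infty K_r,
 \qquad |K|_r=\colim_m\,\Omega^mK_{r+m},
\end{equation}
where the second formula is computed in the effective motivic category.

\begin{lemma}[Levelwise right adjoints]\label{lem:levelwise}
The functor $G_S$ preserves colimits, and it is computed on any prespectrum by
forgetting transfers at each level. For a finite universal homeomorphism
$q:S'\to S$, the functor $q_*:\DA(S',R)\to\DA(S,R)$ is computed on any
prespectrum by $K_r\mapsto K_r(-\times_SS')$.
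\end{lemma}

\begin{proof}
Both operations on complexes commute with colimits and with
$K\mapsto K(\Aff^1\times-)$, so they preserve $\Aff^1$-homotopy equivalences.
Both preserve Nisnevich-local equivalences. For the first this is the
compatibility of transfers with sheafification \cite[\S10.3]{CD}. For the
second it holds because $U\times_SS'$ is henselian local whenever $U$ is. Hence
they preserve motivic equivalences. They therefore compute the effective right
adjoints, and these adjoints preserve colimits. The latter also commute with
$\Omega$, because their left adjoints commute with $\GG\otimes-$. The lemma
follows from the second formula in \eqref{eq:spectrify}.
\end{proof}

Let $e_j$ be the endomorphism of $\GG_m^r\times X$ which sets the $j$th torus
coordinate to $1$. Define a prespectrum $\mathcal C_X$ by
\begin{equation}\label{eq:cycle-prespectrum}
 \mathcal C_{X,r}
 =\Bigl(\prod_{j=1}^r(1-e_{j*})\Bigr)c_{\GG_m^r\times X}\otimes R,
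 \qquad [t]\otimes a\longmapsto(t,\id)_*a-(1,\id)_*a .
\end{equation}
Its levels are presheaves on all noetherian $S$-schemes. For any such presheaf
or prespectrum $K$ and any $f:T\to S$, write $K_T$ for the restriction to
$\Sm_T$. The maps $K(U)\to K(U\times_ST)$ induce a \emph{base-change map}
$f^*K_S\to K_T$.

The suspension prespectrum of the motive $M^{\mathrm{tr}}(X)\in\DM(S,R)$ is
$(\mathcal C_X)_S$ with its transfers. Lemma~\ref{lem:levelwise} thus gives
\begin{equation}\label{eq:presentation}
 G_SM^{\mathrm{tr}}(X)\simeq|(\mathcal C_X)_S|.
\end{equation}
Under this equivalence $\tau_f$ is the base-change map. Indeed, $\tau_f$ is
adjoint to $G_S$ applied to the unit $\id\to f_*f^*$, and on representable
sheaves with transfers this unit is pullback of cycles. Taking $X=S$ in
\eqref{eq:presentation} also shows that, for every ring map $R\to R'$, the
canonical algebra map is an equivalence
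\begin{equation}\label{eq:scalars}
 HR_S\otimes_RR'\simeq HR'_S .
\end{equation}

\section{Geometric base change for symmetric powers}\label{sec:geometry}

In this section $S$ is affine.

\subsection{Extended theories and contraction}

An \emph{extended theory} $N$ is a sequence of presheaves
$N_r:\Sch_S^{\mathrm{op}}\to D(R)$ with equivalences
$N_r\simeq\Omega N_{r+1}$. We require that each $N_r$ be $\Aff^1$-invariant,
vanish on the empty scheme, and take Nisnevich distinguished squares to
cartesian squares. These are the objects of the big-site version of $\DA(S,R)$
considered in \cite[\S6.1]{CD}.

For $Y\in\Sch_S$, restriction to $\Sm_Y$ gives an object $N_Y\in\DA(Y,R)$. For
$g:Y'\to Y$, the maps $N_r(V)\to N_r(V\times_YY')$ give $N_Y\to g_*N_{Y'}$,
with adjoint
\[
 \theta_g:g^*N_Y\longrightarrow N_{Y'} .
\]
These maps are transitive in $g$. If $g$ is smooth, then $g^*$ is restriction
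along $\Sm_{Y'}\to\Sm_Y$, so $\theta_g$ is an equivalence.

A \emph{cone} over $B$ is a morphism $\pi:C\to B$ in $\Sch_S$ with a section
$i$ and a $B$-morphism $h:\Aff^1\times C\to C$ such that
\[
 h(1,-)=\id,\qquad h(0,-)=i\pi,\qquad h(t,i(b))=i(b).
\]
We call the closed immersion $i$ its \emph{vertex}.

\begin{lemma}[Contraction]\label{lem:contraction}
For every extended theory $N$ and every cone, $i^*N_C\simeq N_B$.
\end{lemma}

\begin{proof}
For $V\in\Sm_B$ the projection $V\times_BC\to V$ is an $\Aff^1$-homotopy
equivalence. Hence $N_B\simeq\pi_*N_C$. Let $j$ be the complement of $i$, put
$K=j_\sharp j^*N_C$, and let $\varepsilon:K\to N_C$ be the counit. Applying
$\pi_*$ to \ref{M:loc} gives a cofiber sequence
\[
 \pi_*K\longrightarrow\pi_*N_C\longrightarrow i^*N_C ,
\]
so it suffices to prove $\pi_*K=0$. We use one consequence of \ref{M:loc}
twice: if an object $L$ pulls back to zero on a closed subscheme, then
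$\Hom(L,-)$ inverts every map which is an equivalence over the complement.

Let $p:\Aff^1\times C\to C$ be the projection, with sections $\sigma_0$ and
$\sigma_1$. Put
\[
 \vartheta=\theta_p^{-1}\theta_h:h^*N_C\longrightarrow p^*N_C .
\]
Since $h\sigma_1=p\sigma_1=\id$, transitivity gives
$\sigma_1^*\vartheta=\id$. The object $h^*K$ pulls back to zero on
$\Aff^1\times i(B)$, and $p^*\varepsilon$ is an equivalence over the
complement. So there is a map
\[
 u:h^*K\longrightarrow p^*K
 \qquad\text{with}\qquad
 p^*\varepsilon\circ u=\vartheta\circ h^*\varepsilon .
\]
Then $\varepsilon\circ\sigma_1^*u=\varepsilon$, which forces
$\sigma_1^*u=\id_K$ because $i^*K=0$. On the other hand, the source of
$\sigma_0^*u$ is $\pi^*i^*K=0$.

Now take any $M\in\DA(B,R)$ and any map $x:\pi^*M\to K$. Since $\pi h=\pi p$,
we can form
\[
 u\circ h^*x:\ p^*\pi^*M\longrightarrow p^*K .
\]
This map restricts to $x$ along $\sigma_1$ and to $0$ along $\sigma_0$. The
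two restrictions agree, because $p^*$ is fully faithful by homotopy invariance.
Thus $x=0$, and $\pi_*K=0$.
\end{proof}

\subsection{Conical neighborhoods}

The quotient of a quasi-affine $Y\in\Sch_S$ by a finite group exists in
$\Sch_S$. It commutes with flat base change, and its geometric points are the
orbits \cite[Expos\'e~V, \S\S1--2]{SGA1}. Its strict henselization at the image
of a geometric point $y$ is the ring of invariants of
$\mathcal O^{\mathrm{sh}}_{Y,y}$ under the stabilizer of $y$. Comparing strict
henselizations gives the usual criterion:
\begin{enumerate}[label=\textup{(E)}]
\item\label{E} Let $\Gamma'\subseteq\Gamma$ be finite groups acting on such
schemes $Y'$ and $Y$, and let $Y'\to Y$ be \'etale and $\Gamma'$-equivariant.
If the stabilizer in $\Gamma'$ of a geometric point $y'$ equals the stabilizer
in $\Gamma$ of its image, then $Y'/\Gamma'\to Y/\Gamma$ is \'etale at the image
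of $y'$.
\end{enumerate}

\begin{lemma}[Symmetric powers are conical]\label{lem:cones}
Let $X$ be a chart and let $z$ be a point of $Q=\Sym^n_SX$. There are a scheme
$B\in\Sm_S$, a cone $C$ over $B$, smooth morphisms
\[
 C\xleftarrow{\ e\ }C'\xrightarrow{\ g\ }Q
\]
in $\Sch_S$, and a morphism $\delta:B\to C'$ with the following properties.
The composite $e\delta$ is the vertex, and $g\delta$ is radicial with $z$ in
its image.
\end{lemma}

\begin{proof}
All products are over $S$. Put $Y=X^n$ and $V=(\Aff^d_S)^n$. The chart gives a
$\Sigma_n$-equivariant \'etale map $\phi:Y\to V$. Choose a geometric point of
$Y$ over $z$, and let $\lambda$ be the partition of $\{1,\dots,n\}$ recording
which of its entries coincide. Let $Y_\lambda\subseteq Y$ be the locus where
entries are equal within each block and distinct between blocks. It is open in
a power of $X$, hence smooth over $S$.

Let $\Gamma\subseteq\Sigma_n$ be the group of permutations taking blocks to
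blocks, and let $\Gamma_0\subseteq\Gamma$ be the normal subgroup preserving
each block. Every geometric point of $Y_\lambda$ has stabilizer $\Gamma_0$ in
$\Sigma_n$. The group $\Gamma_0$ acts trivially on $Y_\lambda$ and
$\Gamma/\Gamma_0$ acts freely. Using diagonal actions, define
\[
 B=Y_\lambda/\Gamma,\qquad
 C=(Y_\lambda\times V)/\Gamma,\qquad
 C''=(Y_\lambda\times Y)/\Gamma .
\]
Then $B$ is smooth over $S$, and scalar multiplication on $V$ makes $C$ a cone
over $B$. Define $\delta:B\to C''$, $e:C''\to C$ and $g:C''\to Q$ by
\[
 \delta(b)=(b,b),\qquad
 e(b,y)=\bigl(b,\phi(y)-\phi(b)\bigr),\qquad
 g(b,y)=y .
\]
The composite $e\delta$ is the vertex, and $z$ is in the image of $g\delta$. A
permutation carrying one geometric point of $Y_\lambda$ to another lies in
$\Gamma$. So $g\delta$ is injective on geometric points, that is, radicial.

Before passing to quotients $e$ is \'etale, and $(b,b)$ and $(b,0)$ both have
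stabilizer $\Gamma_0$. By \ref{E}, $e$ is \'etale along $\delta(B)$. For $g$,
consider the commutative square
\[
 \begin{matrix}
 Y_\lambda\times(Y/\Gamma_0)&\longrightarrow&Y/\Gamma_0\\
 \downarrow&&\downarrow\\
 C''&\xrightarrow{\ g\ }&Q,
 \end{matrix}
\]
whose upper left corner is $(Y_\lambda\times Y)/\Gamma_0$. The top arrow is
smooth. By \ref{E}, the vertical arrows are \'etale at the images of $(b,b)$
and $b$ respectively. Smoothness is \'etale local on the source, so $g$ is
smooth along $\delta(B)$. Take for $C'$ the open subscheme of $C''$ where both
$e$ and $g$ are smooth.
\end{proof}

\subsection{Vanishing of the base-change error}

For a presheaf of sets $Y$ on noetherian $S$-schemes, such as one represented
by an $S$-scheme, put $M_T(Y)=\Sigma^\infty R[Y]_T\in\DA(T,R)$. This functor
takes finite products to tensor products and disjoint unions of schemes to
sums.

\begin{proposition}\label{prop:sym}
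For every chart $X$, every $n\geq0$ and every $f:T\to S$, the base-change map
$f^*M_S(\Sym^n_SX)\to M_T(\Sym^n_SX)$ is an equivalence.
\end{proposition}

\begin{proof}
For $Y\in\Sch_S$ put
\begin{equation}\label{eq:error}
 \mathcal E(Y)=\operatorname{cofib}\bigl(f^*M_S(Y)\longrightarrow M_T(Y)\bigr).
\end{equation}
If $V\in\Sm_S$, then $\mathcal E(V)=0$, and therefore
\begin{equation}\label{eq:kunneth}
 \mathcal E(V\times_SY)\simeq M_T(V)\otimes\mathcal E(Y)
\end{equation}
naturally in $V$ and $Y$. The points of a Nisnevich distinguished square with
values in a henselian local scheme form a pushout of sets along injections. So
$M_S$, $M_T$ and $\mathcal E$ take distinguished squares in $\Sch_S$ to
pushouts.

Put $Q=\Sym^n_SX$ and
\[
 N_r(Y)=\operatorname{RHom}\bigl(\mathcal E(Y),\,
        \GG^{\otimes r}\otimes\mathcal E(Q)\bigr).
\]
The cases $V=\Aff^1$ and $V=\GG_m$ of \eqref{eq:kunneth} give homotopy
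invariance and equivalences $N_r\simeq\Omega N_{r+1}$. Thus $N$ is an extended
theory, and $N_B=0$ for every $B\in\Sm_S$.

Let $z\in Q$ and apply Lemma~\ref{lem:cones}. Smoothness of $g$ and $e$,
followed by Lemma~\ref{lem:contraction}, gives
\[
 (g\delta)^*N_Q\simeq\delta^*N_{C'}\simeq(e\delta)^*N_C\simeq N_B=0 .
\]
As $g\delta$ is radicial, $N_Q$ pulls back to zero over a purely inseparable
extension of $\kappa(z)$, and so over $\kappa(z)$ by \ref{M:uh}. Now
\ref{M:points} gives $N_Q=0$. In particular
$N_0(Q)=\operatorname{RHom}(\mathcal E(Q),\mathcal E(Q))$ vanishes, so
$\mathcal E(Q)=0$.
\end{proof}

\section{From symmetric powers to cycles}\label{sec:cycles}

Until the proof of Theorem~\ref{thm:exchange}, $S$ remains affine and $X$ is a
chart. Let $D_X$ be the presheaf of commutative monoids represented by
$\coprod_{n\geq0}\Sym^n_SX$. Symmetric powers of a flat affine scheme commute
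with arbitrary base change \cite[Expos\'e~XVII, \S5.5.2]{SGA4}. So $D_X$
restricts to $D_{X_T}$ on $T$-schemes, and $D_X(U)$ is covariant for
$U$-morphisms $X_U\to X'_U$. Since $\GG_m^r\times X$ is again a chart, we may
replace $c$ by the sectionwise group completion $D^{\gp}$ in
\eqref{eq:cycle-prespectrum}. Call the resulting prespectrum $\mathcal D_X$.

\subsection{Group completion}

The following resolution is a standard piece of simplicial algebra.

\begin{lemma}\label{lem:resolution}
The group completion of a commutative monoid $D$ has a simplicial resolution,
functorial in $D$, each of whose terms is a direct sum of functors
$D\mapsto\ZZ[D^k]$.
\end{lemma}

\begin{proof}
Let $I$ be the category of homomorphisms $\NN^k\to D$ with $k\geq0$. The
homotopy colimit $K$ of the groups $(\NN^k)^{\gp}=\ZZ^k$ over $I$ is the
simplicial abelian group with terms
\[
 K_m=\bigoplus_{\NN^{k_0}\to\dots\to\NN^{k_m}}\ZZ^{k_0}\otimes\ZZ[D^{k_m}].
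\]
We show that its augmentation to $D^{\gp}$ is an equivalence on classifying
spaces.

For any commutative monoid $P$, the map $\mathrm BP\to\mathrm BP^{\gp}$ is an
equivalence. Indeed, its homotopy fiber is the nerve of the translation
category of $P$ acting on $P^{\gp}$, and that category is filtered. The
category $I$ has finite coproducts, so it is sifted, and homotopy colimits of
simplicial abelian groups over $I$ are computed on underlying spaces. Hence
$\mathrm BK\simeq\operatorname{hocolim}_I\mathrm B\ZZ^k
\simeq\operatorname{hocolim}_I\mathrm B\NN^k$. In degree $m$ of the bar
construction, the Yoneda lemma gives
\[
 \operatorname{hocolim}_I\Hom(\NN^m,\NN^k)\simeq\Hom(\NN^m,D)=D^m .
\]
Therefore $\mathrm BK\simeq\mathrm BD\simeq\mathrm BD^{\gp}$.
\end{proof}

\begin{proposition}\label{prop:D}
For every $f:T\to S$, the base-change map
$f^*|(\mathcal D_X)_S|\to|(\mathcal D_X)_T|$ is an equivalence.
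\end{proposition}

\begin{proof}
Consider the complexes of presheaves $K$ on noetherian $S$-schemes for which
$f^*\Sigma^\infty K_S\to\Sigma^\infty K_T$ is an equivalence. This class is
closed under colimits, retracts and tensor products. By
Proposition~\ref{prop:sym} it contains $R[D_{X'}^k]$ for every chart $X'$ and
every $k$. By Lemma~\ref{lem:resolution} it contains $D_{X'}^{\gp}\otimes R$,
and hence every level of $\mathcal D_X$. Now apply the first formula in
\eqref{eq:spectrify}.
\end{proof}

\subsection{The cycle map and seminormalization}

By Lemma~\ref{lem:descent}, the sum of the graphs of the $n$ projections
$X^n\to X$ descends to $\Sym^n_SX$. Pulling back the descended cycles defines
the \emph{cycle map} $D_X\to c_X\otimes\Lambda$. Over an algebraically closed
field $k$ it is the inclusion $\NN[X(k)]\subseteq\Lambda[X(k)]$. By
\ref{C:points} this property characterizes it, and shows that it is additive
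and commutes with pushforward. It thus induces a map
$\mathcal D_X\to\mathcal C_X$.

The seminormalization $S^{\sn}\to S$ is initial among universal homeomorphisms
to $S$ with trivial residue field extensions \cite[Tag~0EUK]{Stacks}. It need
not be finite. Taking finite subalgebras, we write it as a cofiltered limit of
finite universal homeomorphisms $q_a:S_a\to S$.

A smooth algebra over a seminormal ring is seminormal. For rings of finite type
over $\ZZ$ this is in \cite[\S5]{GT}. The general case follows by passing to
the limit, since a seminormal ring is the filtered colimit of the
seminormalizations of its finitely generated subrings, and these are again of
finite type. Consequently $U^{\sn}=U\times_SS^{\sn}$ for $U\in\Sm_S$. With
Lemma~\ref{lem:descent}, the cycle map therefore gives
\begin{equation}\label{eq:sn-cycle}
 D_X(U^{\sn})=\colim_aD_X(U\times_SS_a)\longrightarrow
 \colim_ac_X(U\times_SS_a)\otimes\Lambda=c_X(U)\otimes\Lambda .
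\end{equation}

\begin{lemma}\label{lem:cycles}
The induced map $D_X(U^{\sn})^{\gp}\otimes\Lambda\to c_X(U)\otimes\Lambda$ is a
Nisnevich-local isomorphism of presheaves on $\Sm_S$.
\end{lemma}

\begin{proof}
A morphism from the reduced scheme $U^{\sn}$ to a separated scheme is
determined on geometric points. So \eqref{eq:sn-cycle} is injective, and it
stays injective after group completion and localization. For local
surjectivity, let $\alpha\in c_X(U)$. Its support $W\subseteq X_U$ is finite
over $U$.

\smallskip\noindent\emph{Reduction to effective cycles.}
We work near a point $u\in U$ and may assume $U$ affine. On $W$, each
coordinate $\phi_j$ of the chart is a root of a monic polynomial
$P_j\in\mathcal O(U)[t]$. The equations $P_j(\phi_j)=0$ define a closed
subscheme $Z\subseteq X_U$ containing $W$. It is \'etale over a finite free
$U$-scheme, hence flat and quasi-finite over $U$. After passing to a Nisnevich
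neighborhood of $u$, we have $Z=Z_1\sqcup Z_2$ with $Z_1$ finite over $U$ and
$Z_2$ empty over $u$ \cite[Tag~02LN]{Stacks}. The image of $W\cap Z_2$ is
closed and misses $u$, so after shrinking $U$ we have $W\subseteq Z_1$. Let
$\beta$ be the cycle of $Z_1$ given by \ref{C:flat}. For large $m$, both
$m\beta$ and $\alpha+m\beta$ are effective. We may therefore assume that
$\alpha$ is effective.

\smallskip\noindent\emph{Effective cycles are in the image.}
At a geometric generic point of a component of $U$, write the value of $\alpha$
as $[\xi_1]+\dots+[\xi_n]$. Take the reduced closure of $(\xi_1,\dots,\xi_n)$
in the $n$-fold fiber power of $W$ over $U$, and let $V$ be the disjoint union
of these closures over all components. Then $V\to U$ is finite and surjective.
By \ref{C:points}, on each component of $V$ the cycle $\alpha_V$ is the sum of
the graphs of the $n$ projections to $X$. These projections define a
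$U$-morphism
\[
 V\longrightarrow U\times_S\coprod_n\Sym^n_SX .
\]
Its reduced image $U'$ is finite over $U$. Over each geometric point of $U$ it
has exactly one point, namely the value of $\alpha$. So $U'\to U$ is a
universal homeomorphism.

Its residue field extensions are trivial. Indeed, for $u\in U$ the zero-cycle
$\alpha_u$ has integer coefficients, and it is effective because its geometric
value is. It is thus a sum of closed points $x$ of $X_u$. A point $x$ of degree
$l$ defines a $\kappa(u)$-point of $\Sym^lX_u$ with the same geometric value as
$[x]$, through the action of symmetric tensors on the line
$\bigwedge^l_{\kappa(u)}\kappa(x)$. This is the norm construction of
\cite[Expos\'e~XVII, \S6.3]{SGA4}. Adding these rational points shows that the
point of $U'$ over $u$ is rational.

It follows that $U^{\sn}\to U$ factors through $U'$. This gives an element of
$D_X(U^{\sn})$, and its cycle is $\alpha$ by \ref{C:points}.
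\end{proof}

\subsection{Base change on arbitrary bases}

\begin{proposition}\label{prop:dold-thom}
The cycle map $|(\mathcal D_X)_S|\to|(\mathcal C_X)_S|$ is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{eq:sn-cycle}, the map of prespectra factors as
\[
 (\mathcal D_X)_S\longrightarrow
 \colim_a\mathcal D_X(-\times_SS_a)\longrightarrow(\mathcal C_X)_S .
\]
The second arrow is a levelwise local equivalence, by Lemma~\ref{lem:cycles}
for the charts $\GG_m^r\times X$ and extension of scalars from $\Lambda$ to
$R$. By Lemma~\ref{lem:levelwise}, the first arrow induces on spectra the
colimit of the maps
\[
 |(\mathcal D_X)_S|\longrightarrow q_{a*}|(\mathcal D_X)_{S_a}| .
\]
Their adjoints are equivalences by Proposition~\ref{prop:D}. Since $q_a^*$ is
an equivalence of categories by \ref{M:uh}, the maps themselves are
equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
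Forgetting transfers commutes with restriction to open subschemes. By
transitivity of $\tau$ and Zariski descent, we may assume that $S$ and $T$ are
affine. Both $f^*G_S$ and $G_Tf^*$ commute with colimits and Tate twists. By
Mayer--Vietoris, the twists and shifts of motives of charts generate
$\DM(S,R)$. So it suffices to evaluate $\tau_f$ on $M^{\mathrm{tr}}(X)$ for a
chart $X$.

By \eqref{eq:presentation}, this gives the base-change map of $\mathcal C_X$.
Proposition~\ref{prop:dold-thom}, over $S$ and over $T$, identifies it with the
base-change map of $\mathcal D_X$. That map is an equivalence by
Proposition~\ref{prop:D}.
\end{proof}

\section{Proof of the module comparison}\label{sec:modules}

\subsection{The coefficient algebras}

Call an object of $\SH(S)$ a \emph{zero slice} if it is effective and right
orthogonal to the $1$-effective objects. The latter are generated by compact
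objects, so zero slices are closed under colimits. On the effective category,
$s_0$ is the localization onto zero slices. It is a symmetric monoidal
localization, since the $1$-effective objects form a tensor ideal. For
$E\in\SH(S)$, write $E_\Lambda$ for the result of inverting the primes which
are units in $\Lambda$.

\begin{lemma}\label{lem:slice}
The unit $(\one_S)_\Lambda\to H\Lambda_S$ identifies $H\Lambda_S$ with
$s_0(\one_S)_\Lambda$ in $\SH(S)$.
\end{lemma}

\begin{proof}
Let $k$ be a residue field of $S$. The assertion holds over the prime field of
$k$ by \ref{M:field} and \eqref{eq:scalars}. It then holds over $k$ by
Theorem~\ref{thm:exchange} and \ref{M:slice}.

By Theorem~\ref{thm:exchange} and \ref{M:points}, the fiber of
$(\one_S)_\Lambda\to H\Lambda_S$ is therefore $1$-effective. So the unit of
$s_0(\one_S)_\Lambda$ extends to a map
$\nu:H\Lambda_S\to s_0(\one_S)_\Lambda$. Over each residue field $k$, the map
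$\nu$ becomes an endomorphism of $s_0(\one_k)_\Lambda$ preserving the unit, and
such an endomorphism is the identity. Hence $\nu$ is an equivalence by
\ref{M:points}.
\end{proof}

\begin{lemma}[Existence and uniqueness of the comparison]\label{lem:mu}
The space of maps $A_{S,R}\to HR_S$ in $\CAlg(\DA(S,R))$ is contractible, and
such a map is an equivalence.
\end{lemma}

\begin{proof}
By the definition of $A_{S,R}$, this space is a fiber of the restriction map
\[
 \Map_{\CAlg(\SH(S))}\bigl(s_0(\one_S),HR_S\bigr)\longrightarrow
 \Map_{\CAlg(\SH(S))}\bigl(H\ZZ^{\mathrm{top}},HR_S\bigr).
\]
By Lemma~\ref{lem:slice} and \eqref{eq:scalars},
$HR_S\simeq H\Lambda_S\otimes_\Lambda R$ is a zero slice. The source is thus
the space of algebra maps $\one_S\to HR_S$, which is contractible.

The target is the space of $E_\infty$-maps from the ordinary spectrum $H\ZZ$ to
\[
 \map(\one_S,HR_S)\simeq\map(\one_S,H\Lambda_S)\otimes_\Lambda R .
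\]
By Lemma~\ref{lem:slice} and \ref{M:slice}, the group
$\pi_m\map(\one_S,H\Lambda_S)$ is zero for $m>0$ and torsion-free for $m=0$.
Since $\Lambda$ is a principal ideal domain, the displayed spectrum has no
positive homotopy groups. Its connective cover is an ordinary ring, which
receives a unique map from $\ZZ$. So the target is contractible, and hence so
is the fiber.

For $R=\Lambda$, Lemma~\ref{lem:slice} identifies the resulting map
$\mu_{S,\Lambda}$ with a unital endomorphism of $s_0(\one_S)_\Lambda$, so it is
an equivalence. For general $R$, uniqueness and \eqref{eq:scalars} give
$\mu_{S,R}\simeq\mu_{S,\Lambda}\otimes_\Lambda R$.
\end{proof}

\subsection{The module categories}

\begin{lemma}[Projection formula]\label{lem:projection}
For every $M\in\DA(S,R)$, the canonical map $HR_S\otimes M\to G_SF_S(M)$ is an
equivalence.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:exchange}, the pullback of this map to a residue field is
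the corresponding map over that field. By \ref{M:points} we may assume that $S$
is the spectrum of a field. For any adjunction with symmetric monoidal left
adjoint, the projection formula holds on dualizable objects. Both sides
preserve colimits in $M$, so \ref{M:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:mu}. Use $\mu_{S,R}$ to identify $A_{S,R}$ with
$HR_S$. Then $\Theta_{S,R}$ sends a free module $HR_S\otimes M$ to $F_S(M)$.
Its right adjoint is $G_S$ with its natural $HR_S$-action, and this preserves
colimits. On free modules, the unit of the adjunction is the equivalence of
Lemma~\ref{lem:projection}. Free modules generate under colimits, so
$\Theta_{S,R}$ is fully faithful. Its essential image is closed under colimits
and contains all twists and shifts of motives of smooth schemes. It is
therefore all of $\DM(S,R)$, which proves (ii).

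For (iii), let $f:T\to S$ and $R\to R'$ be given. The composites
\[
 A_{T,R}\simeq f^*A_{S,R}\to f^*HR_S\to HR_T,
 \qquad
 A_{S,R'}\simeq A_{S,R}\otimes_RR'\to HR_S\otimes_RR'\to HR'_S
\]
are maps of commutative algebras. By (i) they agree with $\mu_{T,R}$ and
$\mu_{S,R'}$ up to a contractible space of choices. The functor $F$ and
relative tensor products commute with pullback and with extension of
coefficients. By \eqref{eq:theta}, so does $\Theta$.
\end{proof}

\end{document}
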